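\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\title{Slow mixing of the pivot algorithm for self-avoiding walks on $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pivot algorithm for $n$-step self-avoiding walks on the cubic lattice is shown not to mix in polynomial time: for infinitely many $n$, its spectral gap is at most $n^{-c\log\log n}$. This holds for any probabilities with which pivot sites and lattice symmetries are proposed, and it disproves the predicted power law for the exponential autocorrelation time.

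The proof constructs walks from rigid bodies and short joints in such a way that each available unfolding loses entropy, and that of order $\log n$ unfoldings are needed before any body can be deformed.
\end{abstract}

\section{The pivot algorithm}

Let $\Omega_n$ be the set of $n$-step self-avoiding walks on $\Z^3$ starting at the origin, and let $G$ be the group of the $48$ signed permutation matrices. For $g\in G$ and $p\in\R^3$, write $g_p(x)=p+g(x-p)$. The \emph{pivot} by $g$ at the vertex $p=\omega(t)$ replaces $\omega\in\Omega_n$ by
\begin{equation}
 \big(\omega(0),\dots,\omega(t),\,g_p\omega(t+1),\dots,g_p\omega(n)\big).
\end{equation}
It \emph{succeeds} if this walk is self-avoiding and \emph{fails} otherwise. The pivot algorithm repeatedly draws $(t,g)$ from a fixed distribution, invariant under $g\mapsto g^{-1}$, and performs the pivot if it succeeds. The standard choice is uniform. The resulting Markov chain is reversible for the uniform measure on $\Omega_n$. We denote its spectral gap by $\gamma_n$ and its worst-case total variation mixing time by $t_{\rm mix}(n)$.

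The algorithm was introduced by Lal \cite{Lal} and analysed by Madras and Sokal \cite{MS88}. With the implementations of \cite{Ken,Cli}, it is the main tool for the numerical study of long self-avoiding walks; see \cite[Chapter 9]{MSl} and \cite{Sok} for reviews. Madras and Sokal proved that the standard chain is irreducible, by unfolding an arbitrary walk with reflections in supporting planes, in the manner of Hammersley and Welsh \cite{HW}. In contrast, all local length-preserving algorithms are reducible \cite{MS87}.

The rate of convergence has been understood only heuristically. The fraction of successful pivots is observed to decay like $n^{-\mathsf p}$, with $\mathsf p\approx0.11$ on $\Z^3$. The exponential autocorrelation time, essentially $1/\gamma_n$, was predicted to be of order $n^{1+\mathsf p}$ unless a slow mode had been overlooked \cite{MS88}, \cite[Section 2.2]{LMS}. As pointed out in \cite{Sok}, this argument does not exclude bottlenecks. For variable-length chains, there is a conditional polynomial bound for a variant of the Berretti--Sokal algorithm \cite{RS}, while the BFACF algorithm has no spectral gap \cite{ST}. For the pivot algorithm, we know of no earlier polynomial upper bound or superpolynomial lower bound. Our main result is that a bottleneck exists.

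\begin{theorem}\label{thm:main}
There is $c>0$ such that, for infinitely many $n$, there is a nonempty set $A\subset\Omega_n$ with $|A|\le\frac12|\Omega_n|$ and
\begin{equation}\label{e:main}
 \#\{\omega\in A:\text{ some pivot maps $\omega$ into }\Omega_n\setminus A\}\le n^{-c\log\log n}|A|.
\end{equation}
For these $n$ and every proposal distribution,
\begin{equation}\label{e:gap}
 \gamma_n\le 2n^{-c\log\log n},\qquad t_{\rm mix}(n)\ge\tfrac14 n^{c\log\log n}.
\end{equation}
\end{theorem}

The set $A$ has exponentially small probability. The theorem therefore does not conflict with the observed efficiency of the algorithm in equilibrium. We treat only dimension three, and do not claim that the exponent in \eqref{e:gap} is optimal.

Since every walk can be unfolded, a bottleneck has to be entropic. Its source is that unfolding can be many-to-one: a part of a walk may be foldable at any one of $H$ places, and all these folds are undone to the same walk. The difficulty is that unfolding normally makes many other moves available, which gain more entropy than was lost.

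The proof of Theorem~\ref{thm:main} has three ingredients. The first is a hierarchical arrangement of rigid bodies in which these other moves fail, or lose entropy themselves (Section~\ref{sec:criterion}). The second is a random construction of bodies that pass through each other in prescribed relative positions and collide in the others (Section~\ref{sec:bodies}). The third is an explicit lattice construction at the extreme points of the bodies (Appendix~\ref{app:tips}).

\section{Criterion for slow mixing}\label{sec:criterion}

In this section, we describe the arrangement of the bodies and list four properties that they should have. Theorem~\ref{thm:criterion} states that these properties produce a bottleneck. Throughout, $N$ is a large parameter, constants $c,C>0$ are independent of $N$, and $o(1)$ refers to $N\to\infty$. The definitions involve numbers $\alpha_1(u)=\alpha_1(-u)\ge10$, one for each unit vector $u$, and integers $s,\ell$. These do not depend on $N$ and are fixed in Section~\ref{sec:bodies}.

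\subsection{Directions}

We say that $g\in G$ \emph{flips} $u$ if $gu=-u$. A unit vector is \emph{diagonal} if it is a multiple of an image under $G$ of $(1,1,0)$ or $(1,1,1)$. For each unit vector $u$, choose $\theta(u)=\theta(-u)\in(0,10^{-3})$ such that
\begin{equation}\label{e:theta}
 |p-gp|\le 2-\theta(u)\qquad\text{if $|p-u|\le4\theta(u)$ and $g\in G$ does not flip $u$,}
\end{equation}
and define successively, for $i=1,2,3$,
\begin{equation}\label{e:alpha}
 \epsilon_i(u)=\theta(u)/\alpha_i(u)^2,\qquad \alpha_{i+1}(u)=10/\epsilon_i(u).
\end{equation}

Let $W\subset G$ be the pointwise stabiliser of a subspace, and write $W_u$ for the stabiliser of $u$ in $W$. If $W$ is nontrivial, it contains a reflection \cite[Section 1.12]{Hum}. Hence the compact set $F_W$ of unit vectors flipped by some element of $W$ is nonempty. By compactness, there is a finite set $U_W=-U_W\subset F_W$ such that
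\begin{equation}\label{e:cover}
 \max_{\nu\in F_W}\ \min_{u\in U_W}\big|(1+\tfrac12\epsilon_3(u))u-2\nu\big|<1 .
\end{equation}
Fix a periodic sequence $(u_i)$, of period $m_W$, that runs through all of $U_W$ and satisfies $\langle u_i,u_{i+1}\rangle\le0$. The last condition can be achieved by inserting $-u_i$ after $u_i$ where necessary. Fix also a prime $b$ larger than every $m_W$, and $\kappa\ge100/\epsilon_2(u)$ for all $u\in\bigcup_WU_W$. We take $N$ to be a power of $b$, and set
\begin{equation}
 \Lambda=N^{200},\qquad M=sN^{10},\qquad \lambda=\lfloor(\log N)^{1/7}\rfloor,\qquad k=\Big\lfloor\frac{\log_bN}{2b^2}\Big\rfloor .
\end{equation}
Let $v(i)$ be the exponent of $b$ in $i$, and let $\sigma$ be a permutation of $\{1,\dots,N-1\}$ with $\sigma(i)<\sigma(i')$ whenever $v(i)<v(i')$.

\subsection{Bodies, chains and configurations}

Given a point $a$ and a unit vector $u$, the \emph{depth} of $x$ is $z=\langle a-x,u\rangle$, and $r$ denotes its distance to the \emph{axis} $a+\R u$. The cone with apex $a$, direction $u$, aperture $\alpha$ and length $l$ is $\{0\le z\le l,\ r\le\alpha z\}$.

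A \emph{body} of radius $R$ is a self-avoiding walk with its own coordinate frame, in which it lies in $\{|x|\le2R\}$. Its \emph{ball} is $\{|x|\le R\}$. Each of its two ends is either \emph{free} or the apex of a cone. A cone of \emph{type} $i\in\{1,2,3\}$ and direction $u$ has apex $(1+\epsilon)Ru$, rounded to $M\Z^3$, aperture $\alpha_i(u)$ and length $4\epsilon R$, where $\epsilon\in[\epsilon_i(u),2\epsilon_i(u)]$. The \emph{region} of the body is the union of its ball and its cones. A \emph{joint} is an $\ell$-step walk from the last apex of one body to the first apex of the next.

A \emph{chain} with group $W$, radius $R$ and generation $q$ is defined recursively. If $W$ is trivial, it is a single body of radius $R$. Otherwise it consists of bodies $B_1,\dots,B_N$ of radius $R$, with a \emph{finger} between $B_i$ and $B_{i+1}$ for each $i$. When we speak of the bodies or fingers of a chain, we mean only these. Finger $i$ has direction $u=u_i$. The last cone of $B_i$ and the first cone of $B_{i+1}$ both have direction $u$, type $3$, and $\epsilon=\epsilon_3(u)(1+\sigma(i)/N)$. With $H=\lambda^{2q+2}$, the finger is a sequence
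\begin{equation}
 J_0,\ P_1,\ J_1,\ \dots,\ P_H,\ J_H ,
\end{equation}
where the $J_j$ are joints and the \emph{piece} $P_j$ is a chain with group $W_u$, generation $q+1$ and radius $R_j=\kappa^j\Lambda^{4-q}$. The first cone of a piece has direction $-u$, type $2$ and $\epsilon=\epsilon_2(u)$. Its last cone has direction $u$, type $1$ and $\epsilon=\epsilon_1(u)$. These two cones are called \emph{polar}. We also write $P_0=B_i$ and $P_{H+1}=B_{i+1}$.

The whole walk is a chain with group $G$, generation $0$, radius $\Lambda^5$ and free ends. The vectors in $U_W$ are orthogonal to those fixed by $W$, so the recursion stops by generation $3$. As $H\le(\log N)^{6/7}$, the radii in generation $q$ are $N^{o(1)}\Lambda^{5-q}$, and the total number of bodies is $K\le N^{3+o(1)}$. The directions of the two cones of a body have nonpositive inner product.

Consider a joint in a finger of direction $u$ of a chain with group $W$. A \emph{state} of the joint consists of its shape and the relative orientation of the two bodies that it connects, subject to the following conditions.
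\begin{itemize}
\item The relative orientation belongs to $W$.
\item The two adjacent cones point in opposite directions (the joint is \emph{straight}) or in the same direction (it is \emph{folded}).
\item If $u$ is diagonal, the first two steps away from either apex have positive inner product with the direction of that cone.
\end{itemize}
The state is \emph{proper} if the joint and the two bodies together are self-avoiding. A finger is \emph{open} if $J_0,\dots,J_H$ are straight. It is \emph{closed} if exactly one of them is folded, all fingers of its pieces are closed, and $P_0$ and $P_{H+1}$ have the same orientation. A \emph{configuration} is a choice of states of all joints for which every finger is open or closed. It determines a walk, not necessarily self-avoiding, up to a global symmetry. In a \emph{ground configuration}, all fingers are closed.

\subsection{Geometry of configurations}\label{sec:geometry}

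Let $R$ be the radius of a body. The diameters of all bodies of later generations, the lengths of all joints, and all rounding errors sum to at most $N^{-195}R$. The following statements hold up to errors of this size.

A \emph{run} is a maximal sequence of bodies of a chain that are connected by closed fingers. The bodies in a run have the same orientation and the same centre. Across an open finger of direction $u$, the centre moves by $2(1+\epsilon)Ru$ and the orientation changes.

In a finger of direction $u$, measure \emph{height} along $u$ from the apex of $P_0$. The fingers of a piece have directions orthogonal to $u$, so the centres of its bodies all have the same height. Set
\begin{equation}
 x_j=(2+\epsilon_1(u)+\epsilon_2(u))(R_1+\dots+R_j)\le3R_j ,\qquad x_0=0.
\end{equation}
If the finger is open, $J_i$ has height $x_i$. If it is closed and $J_j$ is folded, then the joints $J_i$ and the centres of the pieces lie on the axis, and
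\begin{equation}\label{e:heights}
 \text{$J_i$ has height $x_i$ for $i\le j$, and height $2x_j-x_i\le-R_i$ for $i>j$.}
\end{equation}

\subsection{Statement of the criterion}

Each body will be the concatenation of a first \emph{lead}, a \emph{middle}, and a last lead. To each lead we associate balls called \emph{sites}. These are the balls of radius $R/N^2$ centred on $(R/N)\Z^3$ and contained in the ball of the body, and, if the lead ends at an apex, the balls of radius $z/N$ centred on the axis of that cone at the depths $z=2^j\Lambda\le2\epsilon R$, $j\ge0$. The required properties are the following.

\begin{itemize}
\item[(B1)] Every joint has a proper folded state, and a proper straight state for each relative orientation in $W$ that makes the cones opposite. Every ground configuration whose states are proper is self-avoiding.

\item[(B2)] A successful pivot by $g$ at a vertex of a lead has the same effect as the pivot by $g$ at a vertex of that lead within $C$ steps of the end of the body. This vertex can be taken to be the end itself if the end is free, or if $gu=\pm u$ for the direction $u$ of its cone.

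\item[(B3)] Every vertex of the middle that is farther than $R/N$ from the ball is within $4\theta(u)R$ of $Ru$, where $u$ is the direction of one of the cones. We call it a \emph{vertex of that cone}. A pivot that flips $u$ at such a vertex fails. If $u$ is diagonal, it also fails at the apex and at the neighbouring vertex of the joint.

\item[(B4)] Let two distinct bodies $B,B'$ be placed anywhere in $\Z^3$. Suppose that a site of a lead of $B'$, of radius $\varrho\ge\Lambda^{3/2}$, lies in the region of $B$ and within $N^5\varrho$ of an apex of $B$. If this lead does not meet the middle of $B$, then there is a ground configuration in which $B'$ has the same orientation relative to $B$, and the same relative position up to $N^{-10}\varrho$.
\end{itemize}

\begin{theorem}\label{thm:criterion}
Assume (B1)--(B4), and let $N$ be large. Let $A$ be the set of self-avoiding walks given by configurations with at most $k$ open fingers in total. Then $A$ is nonempty, and at most $96\lambda^{-k}|A|$ of its elements admit a successful pivot that leaves $A$.
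\end{theorem}

The proof has three steps. We first restrict the possible sets of open fingers, then show that the bodies cannot be deformed, and finally count configurations. Bodies of the same chain have equal orientations in every ground configuration. Thus (B4) has the following consequence, for any fixed $c>0$.
\begin{itemize}
\item[(O)] Let $B\ne B'$ be bodies of a chain of radius $R$, placed with different orientations. If the ball of $B'$ and the region of $B$ have a ball of radius $cR$ in common, then each lead of $B'$ meets the middle of $B$.
\end{itemize}

Call $O\subset\{1,\dots,N-1\}$ \emph{balanced} if each $i\in O$ is within $b^{v(i)+2}$ of both its neighbours in $O\cup\{0,N\}$.

\begin{lemma}\label{lem:balanced}
(i) In a self-avoiding configuration, the open fingers of each chain form a balanced set.

(ii) There are at most $C^j$ balanced sets with $j\ge1$ elements. If a balanced set has at most $k$ elements, all corresponding runs have more than $b$ bodies.
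\end{lemma}

\begin{proof}
(i) Suppose that finger $i$ is open and that an adjacent run is longer than $b^{v(i)+2}$. The run contains closed fingers at $m_W$ consecutive multiples of $b^{v(i)+1}$. Since $b$ and $m_W$ are coprime, one of them, $i'$, has $u_{i'}=u_i$, and $\sigma(i')>\sigma(i)$. Let $B$ be a body adjacent to finger $i'$. Finger $i$ lies on the axis of the corresponding cone of $B$, at a depth between $\epsilon_3R/N$ and $\epsilon_3R$. Let $B'$ be the body on the other side of finger $i$. Its site at depth about $R/N^2$ below that finger lies in the cone of $B$. Since $B$ and $B'$ have different orientations, they intersect by (B4).

(ii) Let $O$ be balanced with $j$ elements. If $v$ is the smaller valuation of the endpoints of a gap of $O\cup\{0,N\}$, the gap is a union of at most $b^2$ $b$-adic intervals of length $b^v$. We obtain a partition of $[0,N]$ into at most $b^2(j+1)$ $b$-adic intervals. These are the leaves of a full $b$-ary tree, whose depth is at most its number of leaves. There are at most $C^j$ such trees, and each comes from at most $2^{b^2(j+1)}$ sets $O$. For $j\le k$, each interval has length at least $Nb^{-b^2(k+1)}>b$.
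\end{proof}

\begin{proposition}\label{prop:closure}
A successful pivot applied to a self-avoiding configuration with at most $k$ open fingers produces a configuration. The number of open fingers changes by at most one.
\end{proposition}

\begin{proof}
Consider a successful pivot by $g\ne1$ at $p$. A pivot at a free end is a global symmetry or does nothing. By (B2), we may therefore assume that $p$ is in a middle or within $C$ steps of a joint. In the second case we say that $p$ is \emph{at} that joint and regard it as a point of the finger. Once we know that $g$ maps the direction $u$ of this finger to $\pm u$, we may assume that $p$ belongs to the joint. The pivot then changes the state of the joint into another state, as the condition for diagonal $u$ is preserved by (B3).

A lead or middle that does not contain $p$ is moved rigidly. After the pivot, we apply (B4) and (O) to the placement of the body that this part determines.

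Suppose that $p$ lies in a middle or a finger of a chain $\cC$ with group $W$ and radius $R$, that all fingers containing $\cC$ are open, and that $g\in W$ in the frames of the bodies of $\cC$. This holds for the outermost chain. In each of the following cases, we either conclude or pass to a piece for which it holds again.

\medskip\noindent\emph{Case 1: $p$ is in the middle of a body $B$ of $\cC$.}
Use the frame of $B$, rescaled so that $R=1$. Let $B'$ be another body in the same run. Relative to $B'$, the lead of $B$ that lies on the other side of $p$ is moved by $g_p^{\pm1}$, and its ball is then centred at $p-g^{\pm1}p$. By (O), $|p-gp|\ge2-o(1)$.

If $p$ is a vertex of a cone, then $g$ flips its direction by \eqref{e:theta}, contrary to (B3). Otherwise $|p|\le1+o(1)$. Then $g^{\pm1}p=-p+o(1)$, and the new centre is $2\nu+o(1)$ for some $\nu\in F_W$. By \eqref{e:cover}, the new ball contains a ball of constant radius around $(1+\frac12\epsilon_3(u))u$ for some $u\in U_W$. So does every cone of type $3$ and direction $u$. By Lemma~\ref{lem:balanced}, we can choose $B'\ne B$ with such a cone, which contradicts (O). Thus Case 1 does not occur.

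\medskip\noindent\emph{Case 2: $p$ is in a closed finger of $\cC$, with direction $u$ and folded joint $J_j$.}
After the pivot, $P_0$ and $P_{H+1}$ have different orientations. By (O) and \eqref{e:theta}, $g$ flips $u$. If $p$ is at $J_j$, this joint becomes straight and the finger opens. We show that there is no other possibility.

If $p$ precedes $J_j$, let $B$ be the first body of $P_{j+1}$ and $\Sigma$ its first cone. If $p$ follows $J_j$, let $B=P_0$ and let $\Sigma$ be its last cone. We claim that some lead, separated from $B$ by $p$ along the walk, has a site that after the pivot lies in $\Sigma$ at depth at least $cR_1$.

If $p$ is at $J_i$ with $i\ne j$, then $p$ lies on the axis of $\Sigma$ at depth at least $R_1/2$, by \eqref{e:heights}. Take a site at depth about $R_1/N$ in the cone adjacent to $J_i$ on the side away from $B$.

Otherwise $p$ lies in a piece $P_i$, and by (B3) it is not a vertex of a polar cone. So it is within $2R_i/N$ of the ball of $P_i$, or within $R_i/100$ of its equator. On either side of $p$ there is a complete lead of a body of $P_i$. Take its site nearest to $p$ among those in the ball. The pivot preserves distances to $p$, so afterwards this site is within $2R_i$ of the axis, and its height is within $(1+o(1))R_i$ of that of the centre of $P_i$. If $i\le j$, its depth in $\Sigma$ is between $\epsilon_1R_i/2$ and $3R_j$, while $\Sigma$ has aperture at least $10/\epsilon_1$ and length at least $100R_j$. If $i>j$, its depth is at least $(\epsilon_2-o(1))R_i-x_j\ge\epsilon_2R_i/2$ and at most $3R_H$, while $\Sigma$ has aperture $10/\epsilon_2$ and length of order $R$. This proves the claim.

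Let $B'$ be the body to which the site belongs. Define the \emph{sense} of $P_0,\dots,P_H$ as the direction of their last cone, and that of $P_{H+1}$ as minus the direction of its first cone. The sense is a fixed vector in the frame of each of their bodies. It is preserved across straight joints and reversed across the folded one. Thus $B$ and $B'$ have opposite senses before the pivot and equal senses afterwards. In a ground configuration in which their senses are equal, the fold is not between them. The region of $B'$ then lies beyond the apex of $\Sigma$, at depth at most $o(R_1)$. The claim therefore contradicts (B4).

\medskip\noindent\emph{Case 3: $p$ is in an open finger of $\cC$, with direction $u$.}
If $gu=u$, then $g\in W_u$. Either $p$ is at some $J_j$, which remains straight, or we pass to the piece containing $p$.

Suppose that $gu\ne u$. After the pivot, the centres of $P_0$ and $P_{H+1}$ are at distance $(1+\epsilon)|u+gu|R+o(R)$. By \eqref{e:theta} for $-g$ and by (O), their orientations must now be equal. In particular, $g$ flips $u$. We show that the finger has become closed.

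Let $h$ be the height of $p$. The apex of $P_{H+1}$ now has height $2h-x_H+o(R_1)$, and is within $CNR_H$ of the apex of $P_0$. Its site at depth about $N^2R_H$ thus lies in the cone of $P_0$. By (B4) and \eqref{e:heights}, $h=x_j+o(R_1)$ for some $j$. Hence $p$ is at $J_j$ or is a vertex of a polar cone, and the latter is excluded by (B3). So the pivot folds $J_j$.

It remains to see that no piece has an open finger. Suppose that one of $P_1,\dots,P_j$ has one. Take the last such finger, say in $P_i$, and let $B'$ be the body just before it. Let $\Sigma$ be the first cone of $P_{j+1}$. The run following this finger is centred on the axis of $\Sigma$. The centre of $B'$ is therefore at a distance between $2R_i$ and $3R_i$ from the axis, and at a depth between $R_i$ and $3R_j$. A site near this centre lies in $\Sigma$. In every ground configuration, however, the centre of $B'$ is on the axis. This contradicts (B4).

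It follows that $J_j$ is on the axis of the last cone of $P_0$. The same argument, applied to this cone and to the body just after the first open finger of $P_{j+1},\dots,P_H$, shows that there is no such finger either. Here the depth of the centre is at least $R_i/2$.
\end{proof}

For a chain $\cC$, let $\cN(\cC)$ be the number of choices of proper states for all joints inside $\cC$ such that all fingers are closed. Set
\begin{equation}
 \Xi(\cC)=\frac1{\cN(\cC)}\sum\lambda^{\text{number of open fingers}},
\end{equation}
where the sum is over the choices of proper states for which every finger inside $\cC$ is open or closed and the open fingers of each chain form a balanced set.

\begin{proposition}\label{prop:count}
For every chain of generation $q$, one has $\cN(\cC)\ge1$ and $\Xi(\cC)\le1+C\lambda^{-2q-1}$.
\end{proposition}

\begin{proof}
A single body has $\cN=\Xi=1$. We use downward induction on $q$. Consider a finger of $\cC$, and let $n_i$ be the number of proper straight states of $J_i$. By (B1), $1\le n_i\le C_0=48\cdot6^\ell$.

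To close the finger, choose $j\in\{0,\dots,H\}$ and a proper folded state of $J_j$. Choose arbitrary proper straight states for all other joints but one, and close all fingers of the pieces. For any straight state of the remaining joint, the orientations of $P_0$ and $P_{H+1}$ differ by an element of $W_u$. By (B1), some proper straight state makes them equal. Hence the number of closed states is at least
\begin{equation}
 \frac{H}{C_0^2}\prod_{i=0}^Hn_i\prod_{i=1}^H\cN(P_i).
\end{equation}
The total weight of the open states is $\lambda\prod_in_i\prod_i\cN(P_i)\Xi(P_i)$. Since $H=\lambda^{2q+2}$, the induction hypothesis gives $\prod_i\Xi(P_i)\le(1+C\lambda^{-2q-3})^H\le2$. The ratio of the open weight to the closed weight is thus at most $2C_0^2\lambda^{-2q-1}$. States in different fingers are chosen independently, so Lemma~\ref{lem:balanced} (ii) yields
\begin{equation}
 \Xi(\cC)\le1+\sum_{j\ge1}\big(C\lambda^{-2q-1}\big)^j ,
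\end{equation}
which proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\cC$ be the outermost chain. A body has no nontrivial symmetry fixing all its vertices. Indeed, such a symmetry would fix the points of a plane containing the body, and we only use bodies that are not planar, as those of Section~\ref{sec:bodies} evidently are not. Distinct configurations therefore give distinct walks, and $|A|\ge\cN(\cC)\ge1$ by (B1). By Proposition~\ref{prop:closure}, a walk from which $A$ can be left comes from a configuration with exactly $k$ open fingers. By Lemma~\ref{lem:balanced} (i) and Proposition~\ref{prop:count}, there are at most $2\lambda^{-k}\cN(\cC)$ such configurations. Each gives at most $48$ walks.
\end{proof}

\section{Construction of the bodies}\label{sec:bodies}

\subsection{Statement of the result}

\begin{proposition}\label{prop:bodies}
The constants $s$, $\alpha_1(u)$ and $\ell$ can be chosen so that, for all large $N$, there are nonplanar bodies satisfying (B1)--(B4).
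\end{proposition}

The leads will be rigid because the middle occupies all their neighbours. Collisions will occur between small dense portions of a lead and a sparse grid traced by a middle. The grid has holes where dense portions can be found in ground configurations.

\subsection{Cables, cells and tips}

A \emph{cable} consists of a simple lattice path, its \emph{centre line}, that follows the edges of a translate of $20\Z^3$, together with four disjoint paths alongside it, its \emph{strands}. The strands contain all neighbours of the centre line other than the next and the previous vertex. At a bend, the outer strand uses one additional corner vertex.

A \emph{net} in a cube is a cable whose centre line visits all points of a translate of $20\Z^3$ in that cube. A \emph{bead} is a path that visits all vertices of a cube of side $20$. A bead that lies in the cube of a net meets its centre line.

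A \emph{cell} is a cube $sx+[0,s]^3$ with $x\in\Z^3$. A \emph{route} is a sequence of cells in which consecutive cells share a face. Some portions of routes will be designated as leads. Each of them is paired with a \emph{return}, which is a portion that visits the same cells in reverse order.

\begin{lemma}\label{lem:thread}
For every $m_0$, there is an even $s$ with the following property. Consider finitely many routes that together visit each cell at most $m_0$ times, and a set of \emph{net cells}, each assigned to one visit of a lead. Then there are disjoint self-avoiding walks following the routes such that:
\begin{itemize}
\item[(i)] each lead is the centre line of a cable whose strands are covered by its return;
\item[(ii)] in a net cell, the assigned lead forms a net in the concentric cube of side $3s/4$;
\item[(iii)] in any other cell, each visit that is not part of a lead has a bead in every subcube of side $s/4$.
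\end{itemize}
\end{lemma}

\begin{proof}
Rescale the cells to unit cubes. Give each passage through a face its own crossing point, taken from a fixed finite set. In each cell, reserve the cube for the net, or distinct points for the beads. Draw each visit of a lead as an axis-parallel polygonal arc, to be thickened to a cable. Its strands are cut at the faces and their ends are bent away from the centre line. Each other visit has to join its two crossing points through its beads and, for a return, through the four corresponding strands. Disjoint arcs and the reserved cube do not disconnect a three-dimensional cube, so these connections can be drawn one after another without meeting. There are finitely many cases. All the drawings can thus be realised on the lattice for a common large $s$.
\end{proof}

The routes below visit each cell a number of times bounded by an absolute constant $m_0$. This fixes $s$. The proof works cell by cell, so it also applies when cells of different bodies are identified.

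The next lemma describes a body near an apex, which we take to be the origin. It is proved in Appendix~\ref{app:tips}. For $D>0$, let $\mathbb H$ be the union of the cells that meet $\{z\ge1.7D\}$.

\begin{lemma}\label{lem:tip}
For every direction $u$, there are $D\ge1000s$ and disjoint self-avoiding walks $T,Q$ in $\{z\ge0\}$, outside the interior of $\mathbb H$, with the following properties. The walk $T$ starts at the origin. Its other end and the two ends of $Q$ are prescribed crossing points on a face of $\partial\mathbb H$ within $10s$ of the axis. Moreover, in any walk that runs through a joint in any state, then through $T$, and later through $Q$:
\begin{itemize}
\item[(i)] $T$ is a straight segment followed by the centre line of a cable whose strands are in $Q$. The cable contains a net in a cube of side $3s$ lying in $\{0\le z\le D\}$.
\item[(ii)] A successful pivot with $gu=\pm u$ on the straight segment has the same effect as the one at the origin.
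\item[(iii)] A pivot that flips $u$ fails at every vertex of $Q$ with $z\le1.4D$. If $u$ is diagonal, it also fails at the origin and at the neighbouring vertex of the joint.
\end{itemize}
\end{lemma}

We call $T\cup Q$ the \emph{tip}, and use $-T,-Q$ for the direction $-u$. Choose $\alpha_1(u)\ge10$ so large that $r\le\alpha_1(u)D/10$ on the tip, for each of the finitely many choices of crossing points. This determines the finite set of directions in Section~\ref{sec:criterion}.

For each joint, we now fix a \emph{standard fold}. Choose a relative orientation in $W$ for which the two cones have the same direction $u$. Let their apexes differ by a vector in $s\Z^3$ whose inner product with $u$ is at most $s$ in absolute value. Take this vector so long that each tip is far from the other tip and from the other cone, even with its aperture doubled. Join the apexes by going far into negative depth along a coordinate direction, then across, and then back. For a sufficiently large even $\ell$, all these joints can be given length $\ell$. This fixes $\ell$.

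\subsection{Hammers and obstacles}

Ground configurations, and the relative positions of the frames in them, are now defined, although the bodies are not. The \emph{zone} of an apex is the ball of radius $N^4\Lambda$ around it. In each site, we will choose three points in the concentric ball of half the radius. The cells meeting the cube of side $3M$ around such a point form a \emph{hammer} of the lead. These are the dense portions mentioned above.

\begin{lemma}\label{lem:positions}
Let $a,a'$ be apexes with at least one body between them along the walk, and let $R$ be the largest radius of such a body. There are at most $N$ vectors, all of length at least $R/N^2$, such that in every ground configuration $a'-a$ is within $N^{-190}R$ of one of them, in the frame of the body of $a$.
\end{lemma}

\begin{proof}
The bodies of the earliest generation between $a$ and $a'$ belong to the outermost chain or to the pieces of a single finger. Consider the second case, the first being simpler. By Section~\ref{sec:geometry}, each of $a,a'$ is, within the stated error, at a joint $J_i$ or at a finger of a piece. These two places are distinct. Their difference is determined by the index of the folded joint and by three orientations: those of the at most two pieces concerned and that of the body of $a$. This gives at most $48^3(H+1)$ vectors.

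For the lower bound, distinct joints $J_i$ are at least $R_1$ apart by \eqref{e:heights}. The fingers of $P_i$ are at a distance between $R_i$ and $2R_i$ from the axis. Two fingers of $P_i$ are at least $cR_i/N$ apart, since $\sigma$ is injective. Finally, $R\le N^{o(1)}R_1$.
\end{proof}

\begin{lemma}\label{lem:hammers}
One can choose the hammers, and for each body $B$ a family of boxes in its frame with corners in $M\Z^3$, called \emph{obstacles}, such that the following hold.
\begin{itemize}
\item[(i)] The diameter of an obstacle is at most $N^{-90}$ times its distance to the nearest apex of $B$. Obstacles are at distance at least $5M$ from each other and from the hammers of $B$.
\item[(ii)] In every ground configuration, the obstacles contain the hammers of all other bodies and the zones of all apexes that are not on a joint adjacent to $B$. Among these sets, only hammers of the body sharing that joint can meet a zone of $B$.
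\item[(iii)] Let $\phi$ be a lattice isometry that maps a site of a body $B'$, of radius $\varrho$, to within $N^5\varrho$ of an apex of $B$. Suppose that it maps each of the three hammers of the site to within $5M$ of an obstacle or a hammer of $B$. If $B'=B$, then $\phi$ is a translation. If $B'\ne B$, then $\phi$ differs by a translation of length at most $N^{-10}\varrho$ from the placement of $B'$ relative to $B$ in a ground configuration.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the centres of the hammers independently and uniformly. Call these centres and the apexes \emph{marks}. Attach each mark to an apex of its body: an apex to itself, a hammer of a site on an axis to the apex of that axis, and any other hammer to either apex.

Let $a$ be an apex of $B$, and let $x$ be a mark of another body, attached to $a'$. By Lemma~\ref{lem:positions}, the placement of that body in a ground configuration is within $2N^{-190}R+\ell$ of one of at most $48N$ maps
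\begin{equation}
 \pi(x)=a+w+g(x-a'),\qquad g\in G,
\end{equation}
each of which we may assume to approximate some such placement. If $a,a'$ are on the same joint, we put $w=0$ and $R=0$, and omit the mark $x=a'$. The points $\pi(x)$, together with the centres of the hammers of $B$, are the \emph{targets} of $B$. Each target is an affine function of one mark. There are at most $N^7$ marks in all, and at most $N^9$ targets for each body.

With probability tending to one, the following three statements hold.
\begin{itemize}
\item[(a)] Every $\pi(x)$ is at distance at least $N^{-50}R$ from $a$.
\item[(b)] No $\pi(x)$ is within $N^{-50}\varrho$ of the centre of a hammer of $B$ whose site has radius $\varrho$.
\item[(c)] Let $x,x'$ be distinct centres in a site of radius $\varrho$, let $y,y'$ be targets of $B$, and let $g\in G$. Then $|g(x-x')-(y-y')|>N^{-50}\varrho$, unless this affine expression does not depend on $(x,x')$.
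\end{itemize}
Indeed, (a) is automatic if $|x-a'|\le R/N^3$. Otherwise the site of $x$ has radius at least $R/N^6$, and (a) fails with probability at most $CN^{-44}$. Each instance of (b) or (c) fails with probability at most $CN^{-50}$, because a nonzero integer linear form in a random centre has to fall in a short interval. There are at most $CN^{29}$ instances in total.

Around $y=\pi(x)$, put the ball of radius $N^{-100}|y-a|$. Keep it only if $|y-a|$ is at most twice the distance from $y$ to the nearest apex of $B$. In a ground configuration, choose $a$ nearest to the true position of $x$. If $R>0$, then $R\ge\Lambda^2$, and (a) shows that the ball is kept, contains the hammer or zone of $x$, and is far from the zones of $B$. If $R=0$, then $|y-a|\ge\Lambda/2$, and the ball is kept and contains the hammer. This gives (ii).

Enclose each ball in a box with corners in $M\Z^3$. As long as two boxes are within $5M$, replace them by their bounding box. By induction, a box formed from $j\le N^9$ balls has diameter at most $CjN^{-100}$ times its distance to the nearest apex. With (b), this gives (i).

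In (iii), let $g$ be the linear part of $\phi$ and let $x_1,x_2,x_3$ be the three centres. By (i), there are targets $y_i$, each the centre of a kept ball or of a hammer of $B$, with $|\phi(x_i)-y_i|\le N^{-80}\varrho$. By (c), $y_1,y_2$ are functions of $x_1,x_2$ in some order, and $y_1,y_3$ are functions of $x_1,x_3$ in some order. Hence $y_1$ is a function of $x_1$, and its linear part is $g$. If $B'=B$, this function is the identity. Otherwise it is one of the maps $\pi$, which differs from a ground placement by less than the radius of its ball.
\end{proof}

\subsection{The routes}

Number the bodies $1,\dots,K$. The \emph{grid} of body $j$ is the union of the axis-parallel lines through the points of $jN^5(1,1,1)+M\Z^3$. Its \emph{grid cells} are the cells within $10s$ of these lines. All apexes lie in $M\Z^3$. So in any configuration, two frames differ by an element of $G$ and a translation within $\ell K$ of $M\Z^3$. A point of the grid of body $j$ has two coordinates congruent to $\pm jN^5$ modulo $M$, and this property is invariant under $G$. Since $KN^5=o(M)$ and $\ell K=o(N^5)$,
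\begin{equation}\label{e:grids}
 \text{grid cells of different bodies are disjoint in every configuration.}
\end{equation}

To \emph{tour} a connected set of cells means to walk around a spanning tree and then to the desired exit. This visits each cell at most eight times. To tour the grid in a connected set $X$, take the grid in the cubes of $M\Z^3$ that meet $X$. Remove the parts within $M$ of an obstacle, add the grid in the next layer of cubes around each obstacle concerned, and tour the corresponding grid cells. By Lemma~\ref{lem:hammers} (i), this set is connected and avoids all obstacles. It deviates from $X$ by at most $N^{-80}$ times the distance to the nearest apex. We follow a line segment along the grid in the same way.

Let $Z=N^3\Lambda$. Starting from an apex whose cone has aperture $\alpha$ and length $4\epsilon R$, a body proceeds as follows.
\begin{enumerate}
\item The lead runs through $T$ and along the axis to depth $\Lambda$. Following line segments along the grid, it then visits its sites, first those on the axis by increasing depth and then those in the ball by a tour of neighbouring sites. It tours each of its hammers. The cells $sx+[0,s]^3$ of the hammers with $x\in2\Z^3$ are the net cells.
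\item The return goes back to $\partial\mathbb H$. The middle begins with this step.
\item The walk runs through $Q$.
\item It tours the cells meeting
\begin{equation}\label{e:inner}
 \{1.7D\le z\le3Z,\ r\le\alpha_1(z-1.2D)\},
\end{equation}
in successive slabs of thickness $10s$, by increasing depth. It then goes back along the axis to depth $Z$.
\item It tours the grid in
\begin{equation}\label{e:outer}
 \{Z\le z\le4\epsilon R,\ r\le\alpha z(1+N^{-1}\log_2z)\},
\end{equation}
in the successive slabs $1.1^jZ\le z\le1.1^{j+1}Z$.
\end{enumerate}
The body next tours the grid in its ball, and then performs steps 1--5 for its other end in reverse. At a free end, the lead starts in one of its hammers, visits the sites in the ball, and is followed by its return; steps 3--5 are absent.

The number of visits to any cell is bounded by an absolute constant. In a standard fold, the cells of the two bodies are aligned. By \eqref{e:grids} and Lemma~\ref{lem:hammers}, their routes share cells only in the zones at that joint. Identify these cells and apply Lemma~\ref{lem:thread}. This defines the bodies. They contain beads and so are not planar.

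\subsection{Verification of the properties}

\begin{proof}[Proof of Proposition~\ref{prop:bodies}]
\emph{(B1).} The standard fold is proper by construction. A body lies in the half-space $\{z\ge0\}$ of each of its cones, because their directions have nonpositive inner product. A straight segment with positive component along $u$ therefore gives a proper straight state for every relative orientation that makes the cones opposite.

A body is contained in its grid cells outside the obstacles, its hammers and its zones. A joint lies in the zones of its endpoints. By \eqref{e:grids} and Lemma~\ref{lem:hammers} (i) and (ii), the only possible intersections in a ground configuration are among a joint and its two bodies. These are excluded if the states are proper.

\medskip\noindent\emph{(B2).} By time reversal, it suffices to consider a first lead $\eta$. Suppose that the pivot by $g$ at $p=\eta(t)$, on the cable, succeeds. Then $\psi=g_p^{-1}$ maps no vertex before $p$ to a vertex after $p$. The only neighbour of $p$ that does not come after $p$ is $\eta(t-1)$, so $\psi$ fixes $\eta(t-1)$. Then $\psi\eta(t-2)$ is a neighbour of $\eta(t-1)$ that is neither $\eta(t)$ nor on a strand, so $\psi$ fixes $\eta(t-2)$. Continuing, $\psi$ fixes the lead back to the last vertex of the straight segment of $T$, or to the free end. The pivot at that vertex has the same effect. Lemma~\ref{lem:tip} (ii) gives the remaining assertion.

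\medskip\noindent\emph{(B3).} By \eqref{e:alpha}, $\alpha^2\epsilon\le2\theta$. Hence points with $\frac32\epsilon R\le z\le5\epsilon R$ and $r\le2\alpha z$ lie in the ball, and those with smaller depth and $r\le2\alpha z$ are within $3\theta R$ of $Ru$. A vertex $p$ of the middle farther than $R/N$ from the ball thus comes from steps 2--5 at one end, has depth $z\le\frac32\epsilon R$, and is within $4\theta R$ of $Ru$. We may assume that this is the first end. Let $g$ flip $u$. For any point $x$, the point $x'=g_p^{-1}x$ satisfies
\begin{equation}\label{e:flip}
 z(x')=2z-z(x),\qquad r(x')\le2r(p)+r(x).
\end{equation}

If $z\le1.4D$, Lemma~\ref{lem:tip} (iii) applies. It also gives the assertion for diagonal $u$.

Suppose that $1.4D<z\le0.9Z$. Then $p$ comes from steps 2--4, and $r(p)\le\alpha_1(z-1.2D+4s)$. For $x$ in the cube of the net of $T$, we have $0\le z(x)\le D$ and $r(x)\le\alpha_1D/10+C$. By \eqref{e:flip}, $x'$ lies in the set \eqref{e:inner}, at depth at least $z+0.4D$. The image of this cube contains a block of eight cells. At most two of them are net cells, one for this body and one for its neighbour. Any of the others contains a bead from step 4 that comes after $p$. Hence the pivot fails.

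Finally, suppose that $z>0.9Z$. Then $r(p)\le\alpha z(1+N^{-1}\log_2z+N^{-2})$. Take a site on the axis at a depth between $z/N^2$ and $2z/N^2$. By \eqref{e:flip}, its image has depth $2z(1+O(N^{-2}))$. Doubling the depth increases the aperture in \eqref{e:outer} by $\alpha/N$, so the image lies in that set, in slabs toured after $p$. As $g\ne1$, Lemma~\ref{lem:hammers} (iii) provides a hammer whose image is farther than $5M$ from all obstacles and hammers of the body. This image is crossed by a line of the grid. The grid cells there are toured in step 5 and are not net cells. They cover the image of some net cell of the hammer. The cube of that net has side $3s/4$, so it meets one of these cells in a cube of side at least $s/4$, and thus contains a bead. Again the pivot fails.

\medskip\noindent\emph{(B4).} Since $\varrho\ge\Lambda^{3/2}$, the hammers of the site lie in the ball of $B$, or in one of its cones at depth greater than $Z$. If the placement is not as in the conclusion of (B4), then by Lemma~\ref{lem:hammers} (iii) one of them is farther than $5M$ from the obstacles and hammers of $B$. As in the preceding paragraph, one of its nets meets a bead in the middle of $B$.
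\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each large power $N$ of $b$, take the bodies from Proposition~\ref{prop:bodies} and the set $A$ from Theorem~\ref{thm:criterion}. All configurations have the same length $n$, and
\begin{equation}
 N^{200}\le n\le CK\Lambda^{15}\le N^{3004}.
\end{equation}
Since $|A|\le48(48\cdot6^\ell)^K$ and $|\Omega_n|\ge3^n$, we have $|A|\le\frac12|\Omega_n|$. Moreover,
\begin{equation}
 k\log\lambda\ge c\log N\log\log N\ge c'\log n\log\log n .
\end{equation}
This proves \eqref{e:main}. For any proposal distribution, the probability of leaving $A$ in one step from a uniform element of $A$ is at most $n^{-c\log\log n}$. The bounds \eqref{e:gap} follow by using the indicator function of $A$ in the variational formula for the gap, and from the bottleneck bound on the mixing time \cite[Theorem 7.4]{LP}.
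\end{proof}

\appendix
\section{Construction of the tips}\label{app:tips}

In this appendix, we prove Lemma~\ref{lem:tip}. We will fix a coordinate direction $e$ with $z(e)>0$. A \emph{hairpin} is a doubly infinite self-avoiding walk in $\{z\ge0\}$ whose two ends, the \emph{legs}, are rays in direction $e$.

For large $D$, we construct an infinite version of $T$, ending in such a ray, and an ordered list of $O(\log D)$ hairpins. All of them are disjoint and straight beyond depth $1.6D$, and no leg is enclosed by the others. Let $p$ be a vertex of a hairpin and let $g$ flip $u$. We call $(p,g)$ \emph{blocked} if, for each state of the joint, $g_p^{-1}$ maps a vertex of the joint, of $T$, or of an earlier hairpin to a vertex of a later hairpin, both at depth less than $1.6D$. We will block all pairs with $z(p)\le1.4D$.

This is sufficient. To obtain $Q$, cut the legs and join the hairpins in the given order, using a separate layer of bounded thickness in $\{1.6D\le z\le1.65D\}$ for each connection. Then take the cable and the two ends to the prescribed crossing points, including the remaining portions of the strands in $Q$ as in Lemma~\ref{lem:thread}.

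\subsection{Directions that are not diagonal}

In this case, $u$ has a nonzero coordinate whose absolute value differs from those of the other two. Let $e$ be the corresponding coordinate vector, with $z(e)>0$. Every $g$ that fixes $u$ fixes $e$, and every $g$ that flips $u$ flips $e$.

Let $T$ run along $\R e$ to depth $D-C$. It continues as a cable, first in direction $e$, then through the net, and then again in direction $e$, always at bounded distance from $\R e$. Join the strands in pairs at their upper ends to form two hairpins. The third and last hairpin visits all vertices of a cube of large constant side, centred on $\R e$ at depth $1.5D$. Divert the cable around this hairpin, starting at depth $1.45D$.

On the straight segment, a symmetry that fixes $e$ acts as it would at the origin, and one that flips $e$ makes the walk retrace a step. This proves (ii). Let $p$ be on one of the first two hairpins, with depth $z\le1.4D$. Then $T$ has a vertex $x$ whose depth is within $1$ of $2z-1.5D$. For every flip $g$, the point $g_p^{-1}x$ is at bounded distance from $\R e$, with depth within $1$ of $1.5D$. It lies in the cube, so $(p,g)$ is blocked.

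\subsection{Diagonal directions}

By symmetry, we may assume that the depth is a positive multiple of the \emph{level}
\begin{equation}
 h(x)=x_1+x_2+\chi x_3,\qquad\chi\in\{0,1\}.
\end{equation}
We take $e=e_1$. The last two vertices $a_2,a_1$ of the joint before the origin have levels $-2,-1$. The maps $g_p^{-1}$ for which $g$ flips $u$ are
\begin{equation}
 \psi_{p,w}(x)=(1+w)p-wx,\qquad w\in G_u .
\end{equation}

\paragraph{The initial hairpins.}
For $\chi=1$, let $T$ start along $e_1$, with a straight segment of length zero. Attach legs to the ends of the four paths
\begin{equation}
\begin{gathered}
 (2,-1,0),\ (1,-1,0),\ (1,-1,1),\ (0,-1,1),\ (0,-1,2);\\
 (2,0,-1),\ (1,0,-1),\ (1,1,-1),\ (0,1,-1),\ (0,2,-1);\\
 (-1,2,0),\ (-1,1,0),\ (-1,1,1),\ (-1,0,1),\ (-1,0,2);\\
 (1,1,0),\ (0,1,0),\ (0,1,1),\ (0,0,1),\ (1,0,1).
\end{gathered}
\end{equation}
For $\chi=0$, let $T$ run straight from $0$ to $10e_3$ and then along $e_1$. Write $[i,j;l,l']$ for the segment from $(i,j,l)$ to $(i,j,l')$, and attach legs to the ends of
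\begin{equation}
\begin{gathered}{}
 [1,-1;-2,2],\quad[-1,1;-2,2],\quad[1,0;-1,1],\quad[0,1;-1,1],\\
 [0,0;11,12],\quad[1,0;8,9],\quad[1,1;10,11],\quad[1,-1;10,11].
\end{gathered}
\end{equation}
In both cases, the hairpins are disjoint and contain the four strands of $T$ from the first step in direction $e_1$ onwards. A few levels further down, move the other legs away from the cable. Then let the cable run through the net and continue as a ray. For $\chi=0$, do this away from $\{x_2\ge1,\ 5\le x_3\le6\}$, with the final ray in $\{x_3\ge20\}$.

This gives (i). Property (ii) is empty for $\chi=1$. For $\chi=0$, it holds because $ge_3=\pm e_3$ and $11e_3$ is occupied. All vectors $e_i$ of level $1$ and all their differences $e_i-e_j$ are occupied. These include every possible $\psi_{0,w}(a_1)$ and $\psi_{a_1,w}(a_2)$, which proves the second sentence of (iii). It remains to add hairpins that block all pairs.

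\paragraph{Sheets, order and stages.}
Any rectangle of vertices at a level $h\ge0$, in the coordinates $(x_2,x_3)$, is contained in a hairpin with minimal level $h$ that projects to within distance $1$ of the rectangle. Indeed, traverse each row of fixed $x_3$ by alternating steps $e_2$ and $-e_1$, or their reverses, beginning and ending at level $h+1$. Pass to the next row by a step $e_3$, followed by a step $-e_1$ if $\chi=1$. We call this hairpin a \emph{sheet} at level $h$.

Some sheets will be \emph{sources}. They come first in the order, the most recently added one in front. All other hairpins follow, by increasing minimal level, and in order of construction when these are equal. Thus a hairpin that is not a source comes after every vertex whose level is less than its minimal level.

Set $h_1=1$, $t_j=\lceil h_j/10\rceil$ and $h_{j+1}=h_j+t_j$. Stage $j$ treats the levels in $[h_j,h_{j+1})$. It takes $O(\log D)$ stages to reach depth $1.4D$, and the vertices used for blocking then have depth at most $1.55D$.

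The group $G_u$ acts on the plane $\{h=0\}$ as the dihedral group of order $6$ if $\chi=1$, and of order $4$ if $\chi=0$. In the second case it contains an element $w_0$ that acts as $-1$. All other $w$, in both cases, satisfy
\begin{equation}\label{e:plane}
 -w\ne1,\qquad 1+w\ne0,\qquad 1+w\notin G_u\qquad\text{on the plane.}
\end{equation}
Indeed, $1+w$ is twice the identity, twice a projection of rank one, or a rotation by $\pm\pi/3$.

\paragraph{The element $w_0$.}
Here $\psi_{p,w_0}(x)=x+(h(p)-h(x))(1,1,0)$. If $h(p)=0$, then $a_1$ is mapped to $e_1$ or $e_2$, which lie on hairpins of minimal level $1$. Fix a large constant $j_0$. For each $1\le h<h_{j_0}$, add the hairpin with top $[h,h;5,6]$. It has minimal level $2h$, and contains the image of $5e_3$ when $h(p)=h$.

For each stage $j\ge j_0$, translate the final ray of $T$ by $t_j(1,1,0)$ and keep its part at levels at least $h_{j+1}$. Complete it to a hairpin by a step $e_3$ and a second leg. These hairpins are disjoint from each other and from the earlier ones if $j_0$ is large. For $h_j\le h(p)<h_{j+1}$, the hairpin of stage $j$ contains the image of the vertex of $T$ at level $h(p)-t_j$. This deals with $w_0$ for all $p$, including the vertices of hairpins added later. From now on, $w\ne w_0$.

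\paragraph{Level zero.}
Let $y,y'$ be lattice vectors of level $0$, to be chosen. We say that a set is \emph{near} a vector if it projects to within a distance of that vector which is independent of $y,y'$. Add a source $Y'$ and then a source $Y$, small sheets at level $0$ containing $y'$ and $y$. Then add three families of sheets.
\begin{enumerate}
\item For $p$ at level $0$ on an initial hairpin, $\psi_{p,w}(y')$ is near $-wy'$. Cover these points by a family $\cA'$ of sheets at level $0$.
\item For $p$ at level $0$ on $Y'$ or $\cA'$, near $\xi\in\{y',-w'y'\}$, the point $\psi_{p,w}(y)$ is near $(1+w)\xi-wy$. Cover these points by a family $\cA$ of sheets at level $0$.
\item For $p$ at level $0$ on $Y$ or $\cA$, near $\zeta$, the possible points $\psi_{p,w''}(a_2)$ are near $(1+w'')\zeta$. Cover them by sheets at level $2$.
\end{enumerate}
Within each family, use one sheet for each linear function of $(y,y')$ that occurs. By \eqref{e:plane}, the functions that belong to the initial hairpins, to $Y'$, to $\cA'$, to $Y$ and to $\cA$ are different from one group to the next. Those of the third family have a nonzero coefficient of $y$. The function $(1+w'')y$ is not $y$, and is not that of a sheet in $\cA$, since it does not involve $y'$. The function $(1+w'')((1+w)\xi-wy)$ is not that of a sheet in $\cA$, since $1+w''\notin G_u$. It is not $y$ either, since $1+w''$ would then be invertible and the coefficient of $y'$ nonzero.

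Distinct linear functions take values arbitrarily far apart for suitable $y,y'$. We can therefore make all hairpins disjoint and far from each other. All pairs at level $0$ are now blocked.

\paragraph{Stage $j$.}
Write $h=h_j$ and $t=t_j$, and assume that all pairs at levels less than $h$ are blocked. Add a source $Y$, a small sheet at level $h-t$ near a new vector $y$ of level $0$.

Let $p$ be a vertex of a previously constructed hairpin, with $h\le h(p)<h+t$. Then $Y$ has a vertex $x$ at level $2h(p)-h-t\ge h-t$. Its image $\psi_{p,w}(x)$ has level $h+t$ and is near $-wy$. Next, let $p\in Y$ with $h(p)<h+t$. Then $T$ or the joint has a vertex $x$ at level $2h(p)-h-t\ge h-3t\ge-2$. Its image has level $h+t$ and is near $(1+w)y$.

Cover these finitely many images by a bounded number of sheets at level $h+t$. By \eqref{e:plane}, the functions $-wy$ and $(1+w)y$ differ from $0$ and $y$. So for suitable $y$, all hairpins are again disjoint. The new sheets have no vertices at levels less than $h+t$, and all pairs at these levels are now blocked. This completes the induction and the proof of Lemma~\ref{lem:tip}.\qed

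\end{document}
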